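\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\bt}{\mathfrak{b}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\pr}{\mathrm{pr}}

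\title{Rigidity of real group orbits\\ on flag varieties and flag ind-varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An orbit $M$ of a real form $G^0$ on $X=G/P$ is called rigid if every CR isomorphism from $M$ onto a real group orbit extends to an isomorphism of the ambient varieties. We determine all rigid orbits on all finite-dimensional flag varieties, with no assumption on the codimension or on the Levi form. For flag ind-varieties of arbitrary locally semisimple ind-groups, we prove that orbits with a Liouville property are rigid and satisfy a Borel--Weil theorem, and that minimal nondegenerate orbits are rigid even locally. These results need no alignment of $G^0$ with $P$. For $G=\SL(\infty,\C)$, in the aligned case, we express the hypotheses in terms of generalized flags.
\end{abstract}

\section{Introduction}

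The subject of this paper goes back to Poincar\'e. He found that a biholomorphic map taking an open piece of the unit sphere in $\C^2$ into the sphere is the restriction of a projective transformation. Thus the sphere, equipped only with its induced CR structure, remembers the projective plane. In the same way a bounded symmetric domain remembers its compact dual, to which all its automorphisms extend. The sphere and the domain are both orbits of a real form $G^0$ of a complex semisimple group $G$ on a flag variety $X=G/P$. We call such an orbit \emph{rigid} if every CR isomorphism from it onto a real group orbit extends to an isomorphism of the ambient varieties.

The theory of real group orbits was founded by Wolf \cite{W1}; for their CR geometry see \cite{AMN}, \cite{Al} and \cite{Fe}. Extension theorems are known for two classes of orbits. Automorphism groups of open orbits were studied by Dunne and Zierau \cite{DZ} and by Huckleberry \cite{H1}, \cite{H2}, who determined their identity components. Kaup and Zaitsev \cite{KZ} proved the analogue of Poincar\'e's theorem for those orbits on Hermitian symmetric spaces whose local infinitesimal automorphisms form a finite-dimensional space. In general, however, an orbit is neither open nor nondegenerate. It may be locally a product with a complex factor, and then it has an infinite-dimensional supply of local automorphisms.

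Ignatyev, Penkov and Wolf \cite{IPW} carried the theory of orbits over to the ind-varieties of generalized flags of \cite{DP}, and proposed to study $G/P$ as a $G^0$-ind-variety for all classical ind-groups. Since then cycle spaces \cite{W2}, Matsuki duality \cite{FP} and automorphisms of the ambient ind-varieties \cite{IP} have been treated. Our aim is to find out when the whole (ind-)variety is encoded in a single orbit. We take up three questions.
\begin{enumerate}
\item Which orbits on a finite-dimensional flag variety are rigid?
\item When does rigidity hold on a flag ind-variety?
\item For $G=\SL(\infty,\C)$, how can rigidity be read off from a generalized flag?
\end{enumerate}

Theorem~\ref{th:main} answers the first question completely. An orbit without nonconstant CR functions is always rigid. Any other orbit is rigid if and only if it is minimal in the sense of CR geometry and the fibre of its reduction by CR functions does not split off a flag variety. As for the second question, rigidity follows from a Liouville property (Theorem~\ref{th:global}), and rigidity of germs follows from minimality and nondegeneracy (Theorem~\ref{th:local}). Here $G$ is any locally semisimple ind-group, and $G^0$ need not be aligned with $P$. The third question is the subject of Theorem~\ref{th:sl}. For instance, in the setting of \cite{IPW}, an orbit of $\SL(\infty,\R)$ or $\SL(\infty,\Hq)$ is rigid exactly when it is minimal.

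The earlier proofs start from a finite-dimensional Lie algebra of symmetries, which is not available to us. We work instead with Fernando--Kac subalgebras of spaces of functions on $G^0$. This gives a Borel--Weil theorem for orbits (Theorem~\ref{th:BW}) and an algebraic form of the reflection principle (Lemma~\ref{le:refl}), on which all our extension theorems rest.

In infinite dimensions the classification is not complete. In the setting of \cite{IPW} one family remains undecided: the degenerate minimal orbits of unitary groups which carry nonconstant CR functions.

\section{Background}

We first collect the finite-dimensional results that we use, and then introduce flag ind-varieties and their orbits. All CR functions, sections and maps are of class $C^\infty$. Lie algebras are denoted by the corresponding Gothic letters.

\subsection{Finite-dimensional case}

Let $G$ be a connected complex semisimple algebraic group, $\sigma$ an antilinear involution of $\g$ with fixed subalgebra $\g^0$, and $G^0\subset G$ the connected subgroup with Lie algebra $\g^0$. For $\xi\in\g^0$ and a smooth function $a$ on $G^0$ put
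$$(R_\xi a)(g)=\tfrac{d}{dt}\big|_{t=0}\,a(g\exp t\xi).$$
Extending $R$ by complex linearity, we make smooth functions, and also their germs at $e$, into $\g$-modules. Note that $\overline{R_\xi a}=R_{\sigma\xi}\,\overline a$.

Let $P\subset G$ be an algebraic subgroup, $x=eP$, $M=G^0x\subset G/P$, and $\q=\sigma(\p)$. The orbit $M$ is a generic CR submanifold, so its nonempty open subsets are Zariski dense in $G/P$. Its complexified tangent space at $x$ is $\g/(\p\cap\q)$, and the vectors of type $(0,1)$ form the subspace $\p/(\p\cap\q)$. Hence the CR sections over $M$ of a homogeneous bundle $G\times_PE$ are the smooth maps $s\colon G^0\to E$ such that $s(gh)=h^{-1}s(g)$ for $h\in G^0\cap P$ and
\begin{equation}\label{eq:CR}
R_\xi s=-\xi\cdot s\quad\text{for all }\xi\in\p.
\end{equation}
The functions $\ell\circ s$, $\ell\in E^*$, are the \emph{coefficients} of $s$. They satisfy $R_\xi(\ell\circ s)=(\xi\ell)\circ s$ for $\xi\in\p$. CR functions are the sections of the trivial line bundle.

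Suppose now that $P$ is parabolic, and put $X=G/P$ and
\begin{equation}\label{eq:pplus}
\p^+=\{\xi\in\g\mid (R_\xi a)(e)=0\text{ for all CR functions $a$ on $M$}\}.
\end{equation}
This is a parabolic subalgebra containing $\p$; see \cite{Al} or Proposition~\ref{pr:FK} below. Let $\pi\colon X\to X^+=G/P^+$ be the projection, and $M^+=\pi(M)$. The next result is due to Wolf \cite{W1} for open orbits and to Altomani \cite[Theorem 1.3, Corollary 3.3]{Al} in general.

\begin{theorem}\label{th:Al}
Assume that $\p$ and $\q$ generate $\g$. Then every CR function on $M$ is the pull-back of a CR function on $M^+$. Moreover, $M^+$ lies in the closure of an open orbit $D\subset X^+$ which is a bounded symmetric domain, possibly a point.
\end{theorem}

In this situation $X^+$ is the compact dual of $D$, the group $G^0$ acts through the identity component of $\Aut(D)$, and $\g$ surjects onto the Lie algebra $\Vect(X^+)$ of holomorphic vector fields on $X^+$. The closure $\overline D$ lies in a big cell $\C^r\subset X^+$ (the Harish-Chandra embedding).

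We also need Onishchik's theorem, see \cite[Section 3.3]{Ak}.

\begin{theorem}\label{th:On}
Let $F$ be a flag variety of positive dimension of a simple group $L$. Then $\Vect(F)$ is simple, and $\lf$ either equals $\Vect(F)$ or is a maximal subalgebra of it.
\end{theorem}

Finally, a vector $a$ of a $\g$-module is \emph{$\s$-finite}, for a subalgebra $\s\subset\g$, if $\dim U(\s)a<\infty$. The $\s$-finite vectors form a $\g$-submodule. The following lemma is due to Fernando \cite{Fer} and Kac \cite{Ka}.

\begin{lemma}\label{le:FK}
The elements of $\g$ which act locally finitely on a given $\g$-module form a subalgebra $\s$, and every vector of the module is $\s$-finite.
\end{lemma}

\subsection{Flag ind-varieties and real forms}

Let $G=\bigcup G_n$ be the union of a chain of closed embeddings of connected complex semisimple algebraic groups. Let $\sigma$ be an antilinear involution of $\g=\bigcup\g_n$ preserving each $\g_n$. It defines a real form $G^0=\bigcup G_n^0$.

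We call a subgroup $P\subset G$ \emph{parabolic} if, after passing to a subsequence, there are connected semisimple algebraic groups $H_n$ such that
$$G_n\subset H_n\subset G_{n+1}\quad\text{and}\quad P\cap H_n\text{ is parabolic in }H_n.$$
Then $X=G/P$ is the union of the flag varieties $X_n=H_n/(P\cap H_n)$, and we call it a \emph{flag ind-variety}. We put $\p_n=\p\cap\g_n$, $\q=\sigma(\p)$ and $\q_n=\sigma(\p_n)$. A \emph{morphism} $X\to X'$ is a map which restricts on each $X_n$ to a morphism into some $X'_m$.

All ind-varieties of generalized flags \cite{DP} fit this definition, with any real form. The alignment assumed in \cite{IPW} allows one to take $H_n=G_n$, but we do not require $\h_n$ to be $\sigma$-stable. The finite-dimensional case is the case $G_n=H_n=G$.

\subsection{Orbits as CR ind-manifolds}

Let $x=eP$. The orbit $M=G^0x$ is the direct limit of the CR manifolds $M_n=G_n^0x$, and carries the direct limit topology. Since $X_{n-1}\subset G_nx$, we have:
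\begin{equation}\label{eq:dense}
\text{the Zariski closure of a nonempty open subset of $M_n$ contains $X_{n-1}$.}
\end{equation}
Any point of $X$ can serve as $x$ after we discard finitely many $n$.

Let $M'\subset X'$ be a second orbit, for a possibly different ind-group $G'$. A map $f$ from an open set $U\subset M$ to $M'$ is \emph{CR} if it restricts on each $U\cap M_n$ to a CR map into some $M'_m$. A \emph{CR isomorphism} between open sets is a CR bijection with CR inverse.

\begin{definition}
The orbit $M$ is
\begin{itemize}
\item[i)] \emph{minimal} if $\p$ and $\q$ generate $\g$;
\item[ii)] \emph{nondegenerate} if $(\p+\q)/\p$ contains no nonzero $\p$-submodule of $\g/\p$;
\item[iii)] \emph{Liouville} if for each $k$ there is $n\geq k$ such that all CR functions on $M_n$ are constant on $M_k$;
\item[iv)] \emph{rigid} if every CR isomorphism $M\to M'$ onto a real group orbit $M'\subset X'$ extends to an isomorphism $X\to X'$.
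\end{itemize}
\end{definition}

In finite dimensions, (i) and (ii) are the usual CR minimality and holomorphic nondegeneracy \cite{AMN}, \cite{Fe}, and (iii) says that all CR functions are constant. In particular, the word ``minimal'' does not refer to the closure order.

A $P$-module $E$ is \emph{rational} if, for each $n$, it is a union of finite-dimensional rational $(P\cap G_n)$-modules. An example is $\g/\p$, which gives the tangent bundle. A \emph{CR section} over $M$ is a map $G^0\to E$ whose restriction to each $G_n^0$ is a CR section with values in a finite-dimensional submodule. A \emph{regular section} is a map $s\colon G\to E$ with $s(gh)=h^{-1}s(g)$ for $h\in P$, whose restriction to each $G_n$ is a regular map into a finite-dimensional subspace.

For any $\p$-module $E$, a \emph{CR germ} is a compatible sequence of germs at $e$ of smooth maps $G_n^0\to E$, each with values in a finite-dimensional subspace and satisfying \eqref{eq:CR} for $\xi\in\p_n$. We call it \emph{finite} if, for each $n$, its coefficients on $G_n^0$ are $\g_n$-finite.

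\begin{lemma}\label{le:reg}
Let $E$ be rational. Every finite CR germ is the germ of a unique regular section. If all left translates of a CR section $s$ over $M$ have finite germs, then $s$ is the restriction of a regular section.
\end{lemma}

\begin{proof}
A $\g_{n+1}$-finite germ on $G_{n+1}^0$ is the germ of a matrix coefficient of a finite-dimensional $\g_{n+1}$-module. Hence a finite CR germ extends to a regular map from the simply connected cover of $G_{n+1}$ to $E$, and this map satisfies \eqref{eq:CR}. Pull it back to the simply connected cover of $H_n$. The preimage of $P\cap H_n$ is parabolic, hence connected, so the pull-back is equivariant under it. This preimage contains the kernel of the covering. We therefore obtain an equivariant regular map $H_n\to E$. These maps are compatible and unique, because a regular map is determined by its germ on a real form.

Under the second hypothesis $s$ is real analytic on each connected group $G_n^0$, so it agrees everywhere with the regular section defined by its germ.
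\end{proof}

\section{A Borel--Weil theorem for $G^0$-orbits}

In this section we show that CR functions control the CR sections of all homogeneous bundles. For cohomology on the ambient ind-varieties see \cite{DPW}. In finite dimensions the result is related to Hirschowitz's work on the Levi problem \cite{Hi}, but the proof below is algebraic.

Fix $n$, and put $H=H_n$ and $P_H=P\cap H$. Call a finite-dimensional space $N\subset C^\infty(G_{n+1}^0)$ \emph{admissible} if it is stable under $\p\cap\h$, this action integrates to a rational action of $P_H$, and the subgroup $G_n^0\cap P$ of $P_H$ acts by right translations. Let $\A$ be the union of all admissible spaces.

If $N$ and $N'$ are admissible, then so are $N+N'$, $NN'$ and $R_\h N$. Indeed, they are the images of $N\oplus N'$, $N\otimes N'$ and $\h\otimes N$ under maps commuting with $\p\cap\h$ and $G_n^0\cap P$, and $P_H$ is connected. Thus $\A$ is an algebra and an $\h$-module. It is stable under left translations, and it contains the regular functions on $G_{n+1}$ and the coefficients of all CR sections over $M_{n+1}$. Its $P_H$-invariant elements restrict to CR functions on $M_n$.

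\begin{proposition}\label{pr:FK}
An element $\xi\in\h$ acts locally finitely on $\A$ if and only if $(R_\xi a)(e)=0$ for all $P_H$-invariant $a\in\A$.
\end{proposition}

\begin{proof}
Let $\s\subset\h$ be the subalgebra of elements acting locally finitely on $\A$. It contains $\p\cap\h$, so it is the Lie algebra of a parabolic subgroup $S$. Choose a Borel subgroup $B\subset P_H$ and a maximal torus in $B$. Let $\Theta$ be the set of simple roots $\alpha$ whose negative root vector $f_\alpha$ is not in $\s$. Let $\Xi$ be the real span of the fundamental weights $\varpi_\alpha$, $\alpha\in\Theta$. Let $\pr$ be the projection onto $\Xi$ along the simple roots outside $\Theta$.

A $\bt$-invariant vector of a finite-dimensional $\s$-module is $\s$-invariant. This gives the ``only if'' part.

For the converse, let $\Sigma$ be the set of weights of nonzero $B$-eigenvectors in $\A$. After a left translation, such an eigenvector does not vanish at $e$. Hence $\Sigma$ is closed under addition. The restriction $\C[G_{n+1}]\to\C[H]$ splits as a map of $H$-modules, so $\Sigma$ contains all dominant weights of $H$. Let $\mathcal C$ be the convex cone generated by $\Sigma$. We establish three facts.

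a) \emph{The sum of the weights of a finite-dimensional $B$-submodule $N\subset\A$, counted with multiplicity, lies in $\Sigma$.} Take a basis $a_1,\ldots,a_d$ of $N$ and points $g_1,\ldots,g_d\in G^0_{n+1}$ with $\det(a_i(g_j))\neq0$. The function $g\mapsto\det(a_i(g_jg))$ is a nonzero element of $\A$, and $B$ acts on it as on $\bigwedge^dN$.

b) \emph{One has $\pr(\mathcal C)\subset\mathcal C$.} Let $a$ be an eigenvector of weight $\mu$. The module $N=U(\s)a$ is finite dimensional, and all its weights project to $\pr(\mu)$. Their sum is invariant under the Weyl group of the Levi factor of $S$, so it lies in $\Xi$ and equals $(\dim N)\pr(\mu)$. Now apply (a).

c) \emph{For $\alpha\in\Theta$ one has $-\alpha\in\overline{\mathcal C}$.} Choose a finite-dimensional $B$-submodule $N\subset\A$ containing a vector which is not $f_\alpha$-finite, and put $N_k=\sum_{j\leq k}f_\alpha^jN$. Since $[\bt,f_\alpha]\subset\bt+\C f_\alpha$, these spaces are $B$-submodules. They increase strictly, so $d_j=\dim N_j/N_{j-1}$ satisfies $1\leq d_j\leq\dim N$. Each weight of $N_j/N_{j-1}$ has the form $\nu-j\alpha$, where $\nu$ is a weight of $N$. The sum of the weights of $N_k$ is therefore
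$$-\Big(\sum_{j\leq k}jd_j\Big)\alpha+O(k),\qquad\text{where }\sum_{j\leq k}jd_j\geq k^2/2.$$
The claim follows from (a) as $k\to\infty$.

Each $\varpi_\alpha$ is a nonnegative combination of simple roots. For $\alpha\in\Theta$ we have $\varpi_\alpha=\pr(\varpi_\alpha)$, so $\varpi_\alpha$ is a nonnegative combination of the $\pr(\beta)$, $\beta\in\Theta$. By (c), the closure of $\pr(\mathcal C)$ thus contains $\pm\varpi_\alpha$ for all $\alpha\in\Theta$. A dense convex cone in $\Xi$ equals $\Xi$, so (b) yields $\Xi\subset\mathcal C$.

Every rational point of $\mathcal C$ has a positive multiple in $\Sigma$. Hence there is a weight $\lambda=m\sum_{\alpha\in\Theta}\varpi_\alpha$ of $H$, with $m>0$, and an eigenvector $c\in\A$ of weight $-\lambda$ with $c(e)\neq0$. Choose eigenvectors $t_0,\ldots,t_d\in\C[G_{n+1}]$ of weight $\lambda$ whose restrictions to $H$ are homogeneous coordinates of a projective embedding of $H/S$, with $t_0(e)\neq0$.

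The products $ct_i\in\A$ are $B$-invariant. Therefore they are $\s$-invariant, and in particular $P_H$-invariant. If $R_\xi(ct_i)(e)=0$ for all $i$, then $R_\xi(t_i/t_0)(e)=0$ for all $i$. This means that $\xi\in\s$.
\end{proof}

\begin{theorem}\label{th:BW}
Let $M$ be a Liouville orbit on a flag ind-variety $G/P$, and $E$ a rational $P$-module. Then every CR section of $G\times_PE$ over $M$ extends uniquely to a regular section over $G/P$.
\end{theorem}

\begin{proof}
Given $k$, choose $n\geq k$ such that the CR functions on $M_n$ are constant on $M_k$. By Proposition~\ref{pr:FK} and Lemma~\ref{le:FK}, all elements of $\A$ are $\g_k$-finite. So the coefficients of any CR section are $\g_k$-finite on $G^0_{n+1}$, and hence on $G_k^0$. Apply Lemma~\ref{le:reg}.
\end{proof}

For $H=G$, Proposition~\ref{pr:FK} has the following consequence for arbitrary orbits.

\begin{corollary}\label{co:rel}
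If $G$ is finite dimensional, then the coefficients of any CR section over $M$ are $\p^+$-finite, where $\p^+$ is given by \eqref{eq:pplus}. \qed
\end{corollary}

\section{Extension of CR isomorphisms}

We now pass from sections to maps, and prove two rigidity theorems for flag ind-varieties.

Let $f\colon U\to U'$ be a CR isomorphism between open subsets of orbits $M\subset X$ and $M'\subset X'$. For $\xi\in\g'^0$ put
$$v_\xi(y)=\tfrac{d}{dt}\big|_{t=0}\,f^{-1}\big(\exp(t\xi)f(y)\big),\qquad y\in U.$$
Along $U\cap M_n$ this is the derivative of a family of CR maps into some $M_k$. Hence $v_\xi$ is a CR section of the tangent bundle of $X$, and it is tangent to $M$.

\begin{proposition}\label{pr:int}
Let $U$ be connected. Suppose that, for all $\xi\in\g'^0$ and $y\in U$, the CR germ of $v_\xi$ at $y$ is the germ of a regular vector field on $X$. Then $f$ extends uniquely to an isomorphism $X\to X'$.
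\end{proposition}

\begin{proof}
Take any $x\in U$ and $x'=f(x)$ as base points. Let $\rho(\xi)$ be the regular vector field with the same germ at $x$ as $v_\xi$, and extend $\rho$ to $\g'$ by complex linearity.

Fix $n$. Let $O$ be a neighbourhood of $x'$ in $M'_{n+1}$, so small that $\rho(\xi)=v_\xi$ on the submanifold $N=f^{-1}(O)\subset M_k$ for all $\xi\in\g'^0_{n+1}$. These fields are tangent to $N$. Let $Z\subset X_k$ be the Zariski closure of $N$. If a local regular function on some $X_l$, $l\gg k$, vanishes on $Z$, then its derivative along $\rho(\xi)$ vanishes on $N$, and hence on $Z$. Thus $\rho(\xi)$ is a vector field on the projective variety $Z$. These fields satisfy the commutation relations of the fundamental fields of $\g'_{n+1}$, because they do so on $N$.

The identity component of $\Aut(Z)$ is an algebraic group whose Lie algebra consists of all vector fields on $Z$. We therefore get an algebraic action on $Z$ of the simply connected cover of $G'_{n+1}$. By uniqueness of integral curves, $g\cdot x=f^{-1}(gx')$ for $g\in G'^0_{n+1}$ near $e$.

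The differentials of $f$ and $f^{-1}$ preserve vectors of type $(0,1)$. So they induce mutually inverse complex linear maps between $\g/\p$ and $\g'/\p'$. Consequently $\rho(\xi)(x)=0$ if and only if $\xi\in\p'$. The stabilizer of $x$ in the simply connected cover of $H_n'$ thus has Lie algebra $\p'\cap\h'_n$, and is the corresponding parabolic subgroup. The orbit map gives a closed embedding $\psi_n\colon X'_n\to X_k$ which agrees with $f^{-1}$ near $x'$ on $M'_n$.

By \eqref{eq:dense}, $\psi_{n+1}=\psi_n$ on $X'_{n-1}$. We obtain a morphism $\psi\colon X'\to X$ which is a closed embedding on each $X'_n$. For $m$ large, the closed set $\psi(X'_m)$ contains a neighbourhood of $x$ in $M_{n+1}$, so it contains $X_n$. Hence $\psi$ is an isomorphism. Its inverse $\widehat f_x$ agrees with $f$ near $x$ on every $M_n$.

For each $k$, the restriction of $\widehat f_y$ to $M_k$ depends locally constantly on $y\in U\cap M_k$, by Zariski density. Since $U$ is connected, any two of its points lie in one component of $U\cap M_k$ for all large $k$. So $\widehat f_y$ does not depend on $y$, and it extends $f$. Uniqueness follows from \eqref{eq:dense}.
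\end{proof}

\begin{theorem}\label{th:global}
Every Liouville orbit on a flag ind-variety is rigid.
\end{theorem}

\begin{proof}
For $U=M$, the fields $v_\xi$ are regular by Theorem~\ref{th:BW}. Apply Proposition~\ref{pr:int}.
\end{proof}

This argument did not use the fact that $v_\xi$ is tangent to $M$. Such reality conditions are exploited by the next lemma.

\begin{lemma}\label{le:refl}
Suppose that $\p$ and $\q$ generate $\g$. Let $E$ be a $\p$-module, and $E^0\subset E$ a real subspace such that $E^0\cap iE^0$ contains no nonzero $\p$-submodule of $E$. Then every CR germ $s$ with values in $E^0$ is finite.
\end{lemma}

\begin{proof}
The coefficients of $s$ on $G_k^0$ span a finite-dimensional $\p_k$-module. Let $\mathcal L\subset E^*$ consist of those $\ell$ for which $\ell\circ s$ is $\q_k$-finite on $G^0_k$ for all $k$. It is enough to require this for large $k$.

The complex conjugate of a $\p_k$-finite germ is $\q_k$-finite. Hence $\mathcal L$ contains every $\ell$ which is real on $E^0$. The common kernel of these functionals is $E^0\cap iE^0$. Next, $\mathcal L$ is $\p$-stable, because $(\xi\ell)\circ s=R_\xi(\ell\circ s)$ and the $\q_k$-finite germs form a $\g_k$-module. Thus the common kernel of $\mathcal L$ is a $\p$-submodule contained in $E^0\cap iE^0$, so it is zero.

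It follows that $\mathcal L$ surjects onto the dual of any finite-dimensional subspace of $E$. So every coefficient $a$ of $s$ on $G_k^0$ is both $\p_k$-finite and $\q_k$-finite. Then $\p_k$ and $\q_k$ act locally finitely on $U(\g_k)a$. Given $n$, choose $k$ so that the subalgebra generated by $\p_k$ and $\q_k$ contains $\g_n$. By Lemma~\ref{le:FK}, $a$ is $\g_n$-finite, and so is its restriction to $G_n^0$.
\end{proof}

\begin{theorem}\label{th:local}
Let $M$ be a minimal nondegenerate orbit on a flag ind-variety $X$. Then every CR isomorphism from a nonempty connected open subset of $M$ onto an open subset of a real group orbit $M'\subset X'$ extends to an isomorphism $X\to X'$.
\end{theorem}

\begin{proof}
Take $E=\g/\p$ and $E^0=(\g^0+\p)/\p$, the tangent space of $M$. Its maximal complex subspace is $E^0\cap iE^0=(\p+\q)/\p$. The germs of the fields $v_\xi$ take values in $E^0$. Apply Lemmas~\ref{le:refl} and \ref{le:reg} and Proposition~\ref{pr:int}.
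\end{proof}

\begin{remark}
For Hermitian symmetric spaces and real analytic maps this is due to Kaup and Zaitsev \cite{KZ}. For other finite-dimensional $X$, the real analytic case can also be approached by combining the finiteness theorem of \cite[Section 12.5]{BER} with the integration argument of \cite[Section 4]{H2}. That route is not available on ind-varieties.
\end{remark}

We close the section with an obstruction to rigidity.

\begin{lemma}\label{le:real}
If $M$ carries a nonconstant real-valued CR function, then some CR automorphism of $M$ does not extend to $X$.
\end{lemma}

\begin{proof}
Composing with a smooth function on $\R$, we obtain a bounded real CR function $\chi$ which vanishes on a nonempty open subset of some $M_n$, but not on all of $M_n$. Choose $\xi\in\g_n^0$ such that the field $\chi\xi$ is not identically zero on $M_n$. Its flow is $y\mapsto\exp(u(t,y)\xi)y$, where $\partial_tu=\chi(\exp(u\xi)y)$ and $u(0,y)=0$. It exists for all $t$.

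The derivative of $u$ along a vector of type $(0,1)$ satisfies a homogeneous linear equation in $t$ with zero initial value. Hence $u(t,\cdot)$ is CR, and the flow consists of CR automorphisms. For small $t\neq0$ the flow is the identity on an open subset of $M_n$ but not on $M_n$, so it does not extend.
\end{proof}

\section{Case of finite-dimensional flag varieties}

In this section $G$ is finite dimensional, and we determine all rigid orbits. We use the projection $\pi\colon X\to X^+$ defined by \eqref{eq:pplus}. Its fibre through $x$ is the flag variety
$$F=P^+/P=F_1\times\cdots\times F_d.$$
Here $F_i$ is a flag variety of $L_i$, and $L_1,\ldots,L_d$ are those simple factors of a Levi subgroup of $P^+$ which act nontrivially on $F$. The group $P^+$ normalizes the image of each $L_i$ in $\Aut(F)$.

\begin{definition}
The orbit $M$ \emph{splits} if $M\cap F$ is stable under some $L_i$. Equivalently, $M\cap F$ is the product of $F_i$ and a subset of the remaining factors.
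\end{definition}

\begin{theorem}\label{th:main}
For a real group orbit $M$ on a flag variety $X$, the following are equivalent.
\begin{itemize}
\item[\textup{i)}] $M$ is rigid.
\item[\textup{ii)}] Every CR automorphism of $M$ extends to an automorphism of $X$.
\item[\textup{iii)}] Either all CR functions on $M$ are constant, or $M$ is minimal and does not split.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii).

\smallskip\noindent\textsc{(ii) implies (iii).}
Suppose that $M$ is not minimal. Then $\p$ and $\q$ generate a proper $\sigma$-stable parabolic subalgebra $\s$. The image of $M$ in $G/S$ is totally real and of positive dimension. Any real function on it pulls back to a CR function on $M$, so (ii) fails by Lemma~\ref{le:real}.

Suppose that $M$ is minimal, has a nonconstant CR function, and $M\cap F$ is $L_i$-stable. By Theorem~\ref{th:Al}, $M^+$ lies in a big cell $\C^r\subset X^+$, and $r\geq1$. An algebraic section of $G\to G/P^+$ over this cell identifies $\pi^{-1}(\C^r)$ with $\C^r\times F$. Each fibre of $M$ becomes a $P^+$-translate of $M\cap F$, so it is $L_i$-stable. For a nonzero nilpotent $\eta\in\lf_i$, the map
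$$(z,y)\mapsto\big(z,\exp(e^{z_1}\eta)\,y\big)$$
is a biholomorphism of $\C^r\times F$ preserving $M$. It is not rational. As $M$ is generic, its restriction to $M$ does not extend to $X$.

\smallskip\noindent\textsc{(iii) implies (i).}
By Theorem~\ref{th:global}, we may assume that $M$ is minimal and does not split. Let $v$ be the generator of a smooth one-parameter group $\Phi_t$ of CR automorphisms of $M$. The fields $v_\xi$ attached to a global CR isomorphism are of this kind, and so are their $G^0$-translates. By Lemma~\ref{le:reg} and Proposition~\ref{pr:int}, it suffices to show that the germ of $v$ at $x$ is finite.

\smallskip\noindent\emph{Step 1: there is $\xi\in\g^0$ such that $v-\xi$ is tangent to the fibres of $\pi$.}
The coordinates on $\C^r$ embed $M^+$. By Theorem~\ref{th:Al}, their compositions with $\pi\circ\Phi_t$ descend to CR functions on $M^+$. Hence $\Phi_t$ descends to a flow of CR automorphisms of $M^+$. Let $v^+$ be its generator. Note that $M^+$ is minimal, because $\p^+\supset\p$.

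Write $X^+$ as a product of irreducible Hermitian symmetric spaces $Y_j$. Then $M^+=\prod\Omega_j$ with $\Omega_j\subset Y_j$. Put $\mathfrak a_j=\Vect(Y_j)$. The image of $\g^0$ in $\Vect(X^+)$ is a sum of real forms $\mathfrak a_j^0\subset\mathfrak a_j$.

Suppose that $\Omega_j$ is not open. The tangent space of $Y_j$ is an irreducible $\p^+$-module, and the tangent space of $\Omega_j$ is a proper real subspace of it. By Lemmas~\ref{le:refl} and \ref{le:reg}, applied to $M^+$, the $j$-th component of $v^+$ is regular. It is therefore an element of $\mathfrak a_j$ tangent to $\Omega_j$. Such elements form a proper real $\mathfrak a_j^0$-submodule of $\mathfrak a_j$ containing $\mathfrak a_j^0$. Since $\mathfrak a_j/\mathfrak a_j^0$ is irreducible, the $j$-th component lies in $\mathfrak a_j^0$.

Now write $M^+=D_1\times\Omega$, where the bounded symmetric domain $D_1$ is the product of the open factors. We have just seen that the $\Omega$-component of $v^+$ does not depend on the point of $D_1$. So the flow maps each $D_1\times\{y\}$ biholomorphically onto some $D_1\times\{y_t\}$. Thus, for each $y\in\Omega$, the $D_1$-component of $v^+$ lies in the Lie algebra of $\Aut(D_1)$, which is the sum of the remaining $\mathfrak a_j^0$. Its coordinates in a basis of this real form are real CR functions of $y$. A real CR function on a minimal orbit is annihilated by the isotropy algebra and by its conjugate, so it is constant. This completes Step~1.

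\smallskip\noindent\emph{Step 2: the field $w=v-\xi$ extends along the fibres of $\pi$.}
It is given by a CR section $\varphi\colon G^0\to\p^+/\p$, $\varphi(g)=g^{-1}w(gx)$. By Corollary~\ref{co:rel}, the coefficients of $\varphi$ generate a finite-dimensional $\p^+$-module $N$. The action of a Borel subalgebra on $N$ integrates to the Borel subgroup, so $N$ is a rational $P^+$-module.

Identify $E=\Vect(F)$ with the space of $P$-equivariant regular maps $P^+\to\p^+/\p$. Define $s\colon G^0\to E$ by
$$\ell\big(s(g)(h)\big)=\big(h\cdot(\ell\circ\varphi)\big)(g),\qquad h\in P^+,\ \ell\in(\p^+/\p)^*.$$
Then $R_\eta s=-\eta\cdot s$ for $\eta\in\p^+$, and $\varphi(g)=s(g)(e)$.

Let $Q$ be the identity component of $G^0\cap P^+$. Then $\Lambda=Qx$ is a connected component of $M\cap F$. The group $Q$ acts on $N$ by right translations, so $s(g)(h)=\varphi(gh)$ for $h\in Q$. In other words, the field $s(g)$ on $F$ extends the field $g_*^{-1}w$ on $\Lambda$.

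\smallskip\noindent\emph{Step 3: a reality condition.}
Since $\Lambda$ is locally closed, its stabilizer in $\Aut(F)$ is a closed subgroup. Let $E^0\subset E$ be its real Lie algebra. We claim that $s$ takes values in $E^0$.

The maps $\Psi_t=\exp(-t\xi)\circ\Phi_t$ preserve each fibre of $M\to M^+$. By continuity they map each component $g\Lambda$ onto itself. Their velocity field at time $t$ is $\exp(-t\xi)_*w$. Hence $g^{-1}\Psi_tg$ is the flow on $\Lambda$ of the time-dependent field $s(\exp(t\xi)g)\in E$. This field integrates to a path in $\Aut(F)$, and the path stabilizes $\Lambda$. Differentiating at $t=0$ gives $s(g)\in E^0$.

\smallskip\noindent\emph{Step 4: $E^0\cap iE^0$ contains no nonzero $\p^+$-submodule.}
Let $E_1$ be the largest submodule contained in the complex Lie algebra $E^0\cap iE^0$. By maximality, $E_1$ is a subalgebra of $E=\bigoplus\Vect(F_i)$. Suppose that some $u\in E_1$ has a nonzero $i$-th component. There are no nonzero $L_i$-invariant vector fields on $F_i$, so $[\lf_i,u]\neq0$. Thus $E_2=E_1\cap\Vect(F_i)$ is nonzero.

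Now $E_2$ is an ideal of the subalgebra $\lf_i+E_2$, which is simple by Theorem~\ref{th:On}. Therefore $\lf_i\subset E_2\subset E^0$. So $\Lambda$ is $L_i$-stable, and hence so is $M\cap F=(G^0\cap P^+)\Lambda$. This contradicts the assumption that $M$ does not split.

\smallskip
Lemma~\ref{le:refl}, with $\p^+$ in place of $\p$, now shows that the germ of $s$ is finite. The coefficients of $\varphi$ are among those of $s$. So the germs of $w$ and of $v=w+\xi$ are finite.
\end{proof}

\begin{corollary}
If $M$ satisfies \textup{(iii)}, its group of CR automorphisms is the stabilizer of $M$ in $\Aut(X)$, and so is a Lie group. If moreover $\g^0$ is simple, $\g=\Vect(X)$ and $M\neq X$, then the Lie algebra of this group is $\g^0$.
\end{corollary}

\begin{proof}
The stabilizer is closed. Under the additional assumptions its Lie algebra is a proper real $\g^0$-submodule of $\g$ containing $\g^0$, and $\g/\g^0$ is irreducible.
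\end{proof}

If (iii) fails, the automorphisms constructed above depend on an arbitrary function, namely $\chi$, or an entire function in place of $e^{z_1}$. In this case the group is infinite dimensional.

\begin{example}
Let $G^0=\SU(2,1)$. Let $M$ consist of the full flags $A_1\subset A_2\subset\C^3$ with $A_1$ isotropic and $A_2\neq A_1^\perp$. Locally $M$ is the product of the sphere $S^3$ and $\C$. Here $M^+=S^3$, $F=\mathbb P^1$ and $M\cap F=\C$. So $M$ is rigid, although it is degenerate and has many CR functions.
\end{example}

\section{Case of $\SL(\infty,\C)$}

We finish by making the hypotheses of Section~4 explicit in the setting of \cite{IPW}. Thus $G=\SL(\infty,\C)$ acts on $V=\bigcup V_n$, we have $G_n=H_n=\SL(V_n)$, and $X$ is an ind-variety of generalized flags. The real form is defined by a Hermitian form $\omega$ (the \emph{unitary case}), by a real structure $\tau$, or by a quaternionic structure $J$. For a subspace $W\subset V$, let $W^\sigma$ denote $W^\perp$, $\tau(W)$ or $J(W)$ respectively.

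The alignment assumed in \cite{IPW} provides decompositions $V_{m+1}=V_m\oplus C_m$ which are orthogonal, $\tau$-stable or $J$-stable. For large $n$, a given generalized flag $\G\in X$ is the direct sum of its intersections with $V_n,C_n,C_{n+1},\ldots$ In each summand, the stabilizer of the induced flag contains a $\sigma$-stable Cartan subalgebra \cite[Theorem 2.6]{W1}. Taking eigenvectors, we get a basis $\{e_i\}_{i\in I}$ of $V$ compatible with $\G$, and an involution $i\mapsto\bar i$ of $I$. In the unitary case $\omega(e_i,e_j)\neq0$ exactly when $j=\bar i$. In the other cases $\tau$ or $J$ maps $\C e_i$ to $\C e_{\bar i}$.

Write $i\preceq j$ if every space of $\G$ containing $e_j$ contains $e_i$. Define $i\preceq'j$ by $\bar j\preceq\bar i$ in the unitary case, and by $\bar i\preceq\bar j$ otherwise. These are total preorders. Modulo diagonal matrices, $\p$ is spanned by the matrix units $E_{ij}$ with $i\preceq j$, and $\q$ by those with $i\preceq'j$.

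A \emph{cut} of $\G$ is a proper nonzero subspace which is a union of spaces of $\G$. The cuts are the spans of the nonempty proper initial segments of $(I,\preceq)$. The spaces $W^\sigma$, for cuts $W$, correspond in the same way to $(I,\preceq')$. In the unitary case, a cut $W$ is \emph{semidefinite} if $\varepsilon\omega\geq0$ on $W$ and $\varepsilon\omega\leq0$ on $W^\perp$ for some sign $\varepsilon$.

\begin{theorem}\label{th:sl}
Let $M$ be the $G^0$-orbit of $\G$.
\begin{itemize}
\item[\textup{i)}] $M$ is minimal if and only if there is no cut $W$ for which $W^\sigma$ is also a cut.
\item[\textup{ii)}] $M$ is nondegenerate if and only if, whenever $i\prec j$, there are $a,b$ with $i\preceq a\prec b\preceq j$ and $a\prec'b$.
\item[\textup{iii)}] $M$ is Liouville if and only if all CR functions on $M$ are constant. This happens if and only if $M$ is minimal and, in the unitary case, $\G$ has no semidefinite cut.
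\item[\textup{iv)}] If $M$ is not minimal, it is not rigid.
\end{itemize}
\end{theorem}

\begin{proof}
i) The subalgebra generated by $\p$ and $\q$ contains $E_{ij}$, $i\neq j$, exactly when a chain of relations $\preceq$ and $\preceq'$ leads from $i$ to $j$. This holds for all $i,j$ if and only if the two preorders have no common nonempty proper initial segment.

ii) Any nonzero submodule of $\g/\p$ contains some $E_{ji}$ with $i\prec j$. The submodule generated by $E_{ji}$ is spanned by the $E_{ba}$ with $i\preceq a\prec b\preceq j$. Such an $E_{ba}$ lies outside $\p+\q$ exactly when $a\prec'b$.

iv) Let $W$ and $W^\sigma$ be cuts, and let $\s\subset\g$ be the stabilizer of $W$. Then $\p\subset\s\cap\sigma(\s)$, and the latter is the complexification of $\g^0\cap\s$. Hence every smooth function of $gW$, $g\in G^0$, is a CR function on $M$. Give $V$ the inner product for which the $e_i$ are orthonormal. The squared length of the projection of $e_j$ onto $gW$ is such a function. It is nonconstant for some $j$, since $G^0$ does not preserve $W$. Apply Lemma~\ref{le:real}.

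iii) On a Liouville orbit all CR functions are constant. We have just seen that a non-minimal orbit has a nonconstant CR function. Suppose that $W$ is a semidefinite cut. Choose an orthogonal decomposition $V=V_+\oplus V_-$ into definite subspaces, compatible with the spaces $\C e_i+\C e_{\bar i}$. Then each $gW$ is the graph of a linear map between $V_+$ and $V_-$. The matrix entries of this map are CR functions on $M$, and they are not all constant.

It remains to prove that $M$ is Liouville if it is minimal and has no semidefinite cut. Call a finite set $K\subset I$ \emph{good} if $\bar K=K$, $|K|\geq3$, and any element of $K$ leads to any other by a chain as in (i) inside $K$. By minimality, every finite subset of $I$ lies in a good set. A good set $K$ defines a minimal orbit $M(K)\subset M$ on a flag variety of the span $V(K)$ of the $e_i$, $i\in K$.

Fix a large $k$. It suffices to find a good $K$ with $V(K)\supset V_k$ for which all CR functions on $M(K)$ are constant. Suppose there is none. By Theorem~\ref{th:Al}, the real form of $\SL(V(K))$ is of Hermitian type for every such $K$. As $|K|\geq3$, we are in the unitary case and $\omega$ is indefinite. The domain $D$ then consists of the maximal positive, or of the maximal negative, subspaces of $V(K)$.

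Hence there are a set $A\subset I$ and a sign $\varepsilon$ with the following property: $A\cap K$ is an initial segment of $(K,\preceq)$, and $\varepsilon\omega$ is nonnegative on its span and nonpositive on the orthogonal complement of this span in $V(K)$. The pairs $(A,\varepsilon)$ with this property form a nonempty closed subset of the compact space $\{0,1\}^I\times\{\pm1\}$. This subset decreases as $K$ grows, so one pair works for all $K$. Since $\omega$ is indefinite, $A$ is nonempty and proper. It spans a semidefinite cut, a contradiction.
\end{proof}

\begin{example}
i) On an ind-grassmannian the only cut is the given subspace $W$, and $\g/\p$ is irreducible. So Theorem~\ref{th:local} applies to every non-open orbit with $W^\sigma\neq W$.

ii) Let $X=G/B$ for the upper-triangular Borel subgroup $B$, as in \cite{IPW}. All cuts are finite dimensional, and $V_n$ is a cut for large $n$. Hence every $\SU(\infty,\infty)$-orbit on $X$ is rigid, while no $\SL(\infty,\R)$-orbit on $X$ is rigid.

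iii) A full flag variety of finite positive dimension has no minimal nondegenerate orbit. Indeed, nondegeneracy forces $\q$ to contain no negative simple root space, so that $\q=\p$. This changes in infinite dimensions. Take $I=\mathbb Q$ with its usual order, and an involution of $\mathbb Q$ whose graph is dense in $\mathbb Q^2$. Put $\omega(e_i,e_j)=\delta_{j,\bar i}$. The $\SU(\infty,\infty)$-orbit of the resulting maximal generalized flag satisfies conditions (i) and (ii) of Theorem~\ref{th:sl}. Any nonempty open piece of it therefore determines the whole ind-variety.
\end{example}

Theorems~\ref{th:global}, \ref{th:local} and \ref{th:sl} together give our last statement.

\begin{corollary}
In the setting of this section, an orbit of $\SL(\infty,\R)$ or $\SL(\infty,\Hq)$ is rigid if and only if it is minimal. The same holds for an orbit of $\SU(p,\infty)$ or $\SU(\infty,\infty)$ which is nondegenerate or has no semidefinite cut. \qed
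\end{corollary}

\begin{thebibliography}{99}

\bibitem{Ak} D.N. Akhiezer, \emph{Lie Group Actions in Complex Analysis}, Vieweg, 1995.

\bibitem{Al} A. Altomani, Global CR functions on parabolic CR manifolds, arXiv:math/0702845.

\bibitem{AMN} A. Altomani, C. Medori, M. Nacinovich, Orbits of real forms in complex flag manifolds, Ann. Sc. Norm. Super. Pisa (5) \textbf{9} (2010); arXiv:0711.4484.

\bibitem{BER} M.S. Baouendi, P. Ebenfelt, L.P. Rothschild, \emph{Real Submanifolds in Complex Space and Their Mappings}, Princeton University Press, 1999.

\bibitem{DP} I. Dimitrov, I. Penkov, Ind-varieties of generalized flags as homogeneous spaces for classical ind-groups, Int. Math. Res. Not. (2004), no. 55.

\bibitem{DPW} I. Dimitrov, I. Penkov, J.A. Wolf, A Bott--Borel--Weil theory for direct limits of algebraic groups, Amer. J. Math. \textbf{124} (2002).

\bibitem{DZ} E.G. Dunne, R. Zierau, On the automorphism groups of complex homogeneous spaces, arXiv:math/9506218.

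\bibitem{Fe} G. Fels, Locally homogeneous finitely nondegenerate CR-manifolds, Math. Res. Lett. \textbf{14} (2007); arXiv:math/0606032.

\bibitem{Fer} S.L. Fernando, Lie algebra modules with finite-dimensional weight spaces, I, Trans. Amer. Math. Soc. \textbf{322} (1990).

\bibitem{FP} L. Fresse, I. Penkov, Orbit duality in ind-varieties of maximal generalized flags, Trans. Moscow Math. Soc. \textbf{78} (2017).

\bibitem{Hi} A. Hirschowitz, Le probl\`eme de L\'evi pour les espaces homog\`enes, Bull. Soc. Math. France \textbf{103} (1975).

\bibitem{H1} A. Huckleberry, Hyperbolicity of cycle spaces and automorphism groups of flag domains, arXiv:1003.5974.

\bibitem{H2} A. Huckleberry, Cycle connectivity and automorphism groups of flag domains, arXiv:1403.4993.

\bibitem{IP} M. Ignatev, I. Penkov, Automorphism groups of ind-varieties of generalized flags, arXiv:2106.00989.

\bibitem{IPW} M.V. Ignatyev, I. Penkov, J.A. Wolf, Real group orbits on flag ind-varieties of $\SL(\infty,\C)$, in: \emph{Lie Theory and Its Applications in Physics}, Springer, 2016.

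\bibitem{Ka} V.G. Kac, Constructing groups associated to infinite-dimensional Lie algebras, in: \emph{Infinite Dimensional Groups with Applications}, MSRI Publ. \textbf{4}, Springer, 1985.

\bibitem{KZ} W. Kaup, D. Zaitsev, On local CR-transformations of Levi-degenerate group orbits in compact Hermitian symmetric spaces, J. Eur. Math. Soc. \textbf{8} (2006), 465--490.

\bibitem{W1} J.A. Wolf, The action of a real semisimple group on a complex flag manifold, I, Bull. Amer. Math. Soc. \textbf{75} (1969), 1121--1237.

\bibitem{W2} J.A. Wolf, Cycle spaces of infinite dimensional flag domains, arXiv:1509.03294.

\end{thebibliography}

\end{document}
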